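\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb S^1}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Orb}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}

\title{Collapse of discretizations of generic circle expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the middle-term and long-term ergodic behaviour of the discretizations of a generic $C^r$ expanding map of the circle, for $1\le r\le\infty$. Given any periodic orbit, we prove that for infinitely many orders $N$, all but $o(N)$ points of the grid fall within $o(\sqrt N)$ iterations into a cycle which follows this orbit. Hence the asymptotic measures of the discretizations accumulate on all the invariant measures. This answers negatively a question of Guihéneuf and Monge, and shows that for generic maps the discretizations fail to reproduce the SRB measure in Lanford's regime $\log N\ll k\ll\sqrt N$. The proof builds a smooth perturbation in finitely many scales, and treats the roundings not yet decided as the transitions of a Markov chain.
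\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Motivations}

Let $f$ be an expanding map of $\Sp=\mathbb R/\mathbb Z$, that is, $f'>1$. A computer iterates not $f$ but its \emph{discretization} $f_N=P_N\circ f:E_N\to E_N$, where
\[E_N=\{i/N\mid 0\le i<N\},\qquad P_N(y)=\lfloor Ny+1/2\rfloor/N .\]
Let $\Leb_N$ be the uniform measure on $E_N$. If $f$ is $C^r$ with $r>1$, then $f^k_*\Leb$ converges to the absolutely continuous invariant measure, called SRB. Lanford \cite{La} asked whether $f_N^k$ has the same statistics as $f^k$ when $\log N\ll k\ll\sqrt N$.

This fails for $x\mapsto 2x$ and $N=2^n$, where every orbit ends at $0$. The collapse comes from a resonance between the map and the grid, and it is natural to try to exclude it by taking $f$ generic in the sense of Baire. For generic maps, Guihéneuf and Monge \cite{GM1} found the exact asymptotics of the Cramér distance between $f^k_*\Leb$ and $(f_N^k)_*\Leb_N$ for fixed $k$. For large times they consider the measures
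\[\mu_N=\lim_{k\to\infty}\frac1k\sum_{i=0}^{k-1}(f_N^i)_*\Leb_N\]
and ask the following. Their simulations \cite{GM2} point to a positive answer.

\begin{ques}[\cite{GM1}]
Let $r>1$. Does $\mu_N$ converge to the SRB measure for a generic $C^r$ expanding map?
\end{ques}

\subsection*{Main results}

The answer is negative for every $r$: collapse is itself generic. Let $\mathcal D^r(\Sp)$ be the space of $C^r$ expanding maps of a given degree, and set
\[k_N=\big\lceil N^{\frac12-\frac1{10\lceil r\rceil}}\big\rceil\ \text{ if } r<\infty,\qquad k_N=\big\lceil\sqrt N/\log N\big\rceil\ \text{ if } r=\infty .\]

\begin{theo}\label{Main}
Let $1\le r\le\infty$, let $\mathcal N$ be an infinite set of positive integers, and let $f$ be a generic element of $\mathcal D^r(\Sp)$. For every periodic orbit $\Orb$ of $f$, there is a sequence of orders $N\to\infty$ in $\mathcal N$ along which $f_N$ has a cycle $\Orb_N$ with the same period as $\Orb$, converging to $\Orb$, such that
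\[\Leb_N\big\{x\in E_N\mid f_N^{k_N}(x)\in\Orb_N\big\}\longrightarrow 1 .\]
\end{theo}

One can take for $\mathcal N$ the powers of $2$. Any accumulation point of $(\mu_N)$ is $f$-invariant, since $\mu_N$ is $f_N$-invariant and $|f_N-f|\le1/N$. Periodic measures are dense among invariant ones \cite{Si}, so we get a complete answer to the question.

\begin{coro}
For generic $f\in\mathcal D^r(\Sp)$, the accumulation points of $(\mu_N)_{N\in\mathcal N}$ are exactly the $f$-invariant probability measures.
\end{coro}

Since $k_N=o(\sqrt N)$, the collapse takes place inside Lanford's regime.

\begin{coro}
For generic $f\in\mathcal D^r(\Sp)$ and any fixed point $p$ of $f$, there is a sequence of orders in $\mathcal N$ along which $(f_N^k)_*\Leb_N\to\delta_p$, uniformly in $k\ge k_N$.
\end{coro}

Theorem \ref{Main} follows from a perturbation statement valid for every large order.

\begin{theo}\label{Pert}
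Let $f$ be an expanding map with Hölder derivative and $\max f'>2$, let $\Orb$ be a periodic orbit of $f$, and let $s\ge1$ be an integer. For every large $N$ there is a map $g$, with $g-f$ of class $C^\infty$ and $\|g-f\|_{C^s}=o(1)$, such that $P_N(\Orb)$ is a cycle of $g_N$ which all but $o(N)$ points of $E_N$ reach within $N^{\frac12-\frac1{10s}}$ iterations.
\end{theo}

These results do not say how frequent the collapsing orders are. They also leave aside measure-theoretic notions of typical map, and the more cautious regime $\log k\ll\log N$ mentioned in \cite{La}.

\subsection*{Overview of the paper}

A $C^s$-small perturbation cannot choose the roundings one by one. A bump of height $1/N$ has width at least $N^{-1/s}$, and when $s$ is large an orbit of length close to $\sqrt N$ crosses it many times. We therefore choose the heights of our bumps progressively, in a bounded number of \emph{levels}. At each level most roundings are already decided, and we replace the others by coin tosses. Between two consecutive levels only short stretches of the resulting Markov chain need to be followed, and on such a stretch the undecided points rarely lie twice in the same bump. What has to be proved is that a stretch of this kind is enough, namely that the new chain mixes again, from every starting point.

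Section \ref{SecPrel} lists the properties to be maintained, and Section \ref{SecMix} gives a criterion for mixing. Section \ref{SecRef} passes from one level to the next. At the last level few undecided points matter, and in Section \ref{SecLast} we connect enough of them to the chosen cycle. The dynamics appears only in Section \ref{SecFirst}, which builds the first level. The theorems are proved in Section \ref{SecProof}.

\subsection*{Context}

The closest earlier results are due to Guihéneuf. For generic conservative homeomorphisms, the measures $\mu_N$ accumulate on all invariant measures \cite{G1}. For a generic $C^1$ expanding map, so do the measures carried by the discretized orbits of one generic point \cite[Proposition 7]{G2}. The latter result needs the $C^1$ topology and gives no information on the size of the basins. In the opposite direction, Góra and Boyarsky \cite{GB} obtain the SRB measure if there are orbits of length proportional to $N$. Collapse has been observed numerically for the logistic map, and modelled by random mappings with an absorbing centre \cite{KP}.

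Several ideas of the proof come from elsewhere. Deciding a map level by level is the method of iterated random restrictions of Ajtai and Wigderson \cite{AW}. It was applied to long orbits of hash functions in \cite{CJWW,LZ}, where each new value is uniform on the whole space, so that mixing is automatic. Lemma \ref{Entropy} is a version of the entropy method for random walks, see \cite{BDKY}. Lemma \ref{Three} uses the disjointness trick of Erd\H os and Tetali \cite{ET}, and Lemma \ref{Ext} is in the spirit of Rosenfeld's counting argument \cite{Ro}.

\section{Preliminaries: switching graphs}\label{SecPrel}

\subsection{Conventions}

Fix $f,\Orb,s$ as in Theorem \ref{Pert}, and let $N\to\infty$. We omit integer parts, write $c,C$ for positive constants, and write $\|\cdot\|$ for the $\ell^1$ norm. A number is \emph{short} if it is bounded by a fixed power of $\log N$. We write $X\prec Y$ if for every $\eps>0$ one has $X\le N^\eps Y$ for large $N$.

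A property holds \emph{with overwhelming probability} (w.o.p.) if for every $A$ it holds with probability $1-O(N^{-A})$; the constants in the property may depend on $A$. By Markov's inequality, if $Z\ge0$ and $\E Z^q\prec z^q$ for every $q$, then $Z\prec z$ w.o.p., and this holds simultaneously for polynomially many such $Z$.

Let $\beta=1/(4s)$. Choose $0<b\le10^{-5}\beta$ small in terms of $f$, then $b'>0$ small in terms of $f,s,b$, and set
\[K=N^{\beta/100},\quad K_0=N^{b'},\quad \rho_\ell=K^{2\ell-2}N^{3b-1},\quad \eta_0=N^{3b-\beta},\quad \eta_\ell=\eta_0+\rho_\ell\quad(\ell\ge1).\]
Let $L$ be the least integer with $\rho_{L-1}\ge\eta_0$. It is bounded, and
\begin{equation}\label{Sizes}
\eta_\ell\le K^{-95}\ \text{ for }\ell\le L,\qquad K^{L-1}\le N^{1/2}K^{-47}.
\end{equation}

\subsection{Definitions}

\begin{definition}
A \emph{switching graph of level} $\ell\le L$ has a set $S$ of at most $N$ vertices, partitioned into linearly ordered \emph{cells}, two absorbing states $\star$ (success) and $\dagger$ (loss), and an initial law $\nu$ on $S\cup\{\star,\dagger\}$. Two edges, labelled $0$ and $1$, lead from each vertex to $S\cup\{\star,\dagger\}$.

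The cells are the \emph{pieces} of level $\ell$. A piece of level $j<L$ is cut into $K$ consecutive intervals whose cardinalities differ by at most one; these are the pieces of level $j+1$. Put $p_L=1/2$ and, if $x$ lies in the $i$-th interval of its piece of level $j$,
\begin{equation}\label{Weights}
p_j(x)=\frac13+\frac{K-i+p_{j+1}(x)}{3K}\in\Big[\frac13,\frac23\Big].
\end{equation}
The edges $1$ and $0$ from $x$ have weights $p_\ell(x)$ and $1-p_\ell(x)$. This defines a Markov kernel $Q$. The weight $w$ of a path, or of a set of edges, is the product of the weights of its edges.
\end{definition}

A path is \emph{simple} if it stays in $S$ and its vertices are distinct. A path, or a family of paths, is \emph{rainbow} if it stays in $S$ and all its vertices lie in distinct cells. Two distinct vertices of one cell are \emph{mates}.

A \emph{branching walk} consists of a bounded number of random walks, each starting from a \emph{root} or from the position of an earlier walk at a prescribed time. Ignoring the edges to $\star$ and $\dagger$, its \emph{excess} is
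\[\#\{\text{roots}\}+\#\{\text{distinct edges}\}-\#\{\text{cells met}\}.\]
The same formula defines the excess of any rooted set of edges.

\begin{definition}
A switching graph of level $\ell$ is \emph{good} if it has the following properties, where $\rho=\rho_\ell$ and $\eta=\eta_\ell$.
\begin{enumerate}[(G1)]
\item A short walk from $\nu$ visits a given vertex with probability $\prec\rho$, and a given piece of level $j\ge\ell$ with probability $\prec\rho+\eta_0K^{\ell-j}$.
\item It fails to be simple with probability $\prec\rho$, and to be rainbow with probability $\prec K^3\eta$.
\item For all $q,A$ there is $m$ such that any short branching walk with at most $q$ given roots has excess at least $m$ with probability $O(N^{-A})$. Here $m$ does not depend on the number of walks.
\item There are a short $\tau$, a random integer $\theta\in[1,\tau]$, and a measure $\pi$ on $S$ of mass at most $1+1/N$ with the following property. Call \emph{block} a walk whose length is an independent copy of $\theta$, and let $R(x,y)$ be the probability that a block from $x$ is simple and ends at $y$. Then $R(x,y)\le\pi(y)$ for all $x,y$.
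\item For $\psi:S^q\to[0,1]$, run $q$ independent walks of $k$ blocks from $\pi$, and let $V_k(\psi)$ be the integral of $\psi$ of their endpoints over the event that they form a rainbow family. Let $\psi_1(y)=Q(y,\star)$ and $\psi_2(y,y')=\sum_{z\in S\cup\{\star,\dagger\}}Q(y,z)Q(y',z)$. Then, for $k_0=\log^2N$,
\[V_{k_0}(\psi_1)\ge N^{-C},\qquad V_{k_0}(\psi_2)\ge\rho N^{-(4+\ell/L)b}.\]
\end{enumerate}
\end{definition}

Property (G5) says that $\star$ remains accessible, and that walks merge almost as often as (G1) allows.

\subsection{First properties}

In the next two lemmas we assume (G1)--(G4).

\begin{lemma}\label{Basic}
\begin{enumerate}[(a)]
\item The simple paths from $x$ to $y$ of a given length $t\ge\tau$ have total weight at most $\tau\pi(y)$.
\item One has $\|\pi-\nu R\|\prec\rho$, so (G1) and (G2) also hold from $\pi$. The endpoints of $k\le K^2$ successive blocks from $\nu$ or $\pi$ have a law at distance $\prec k\rho$ from $\pi^{\otimes k}$.
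\item A walk of length $t\le K^3$ from $\nu$ or $\pi$ fails to be simple with probability $\prec t^2\rho$, and to be rainbow with probability $\prec tK^3\eta$. As long as it is simple, it obeys the bounds (G1) multiplied by $t$.
\item A short branching walk with one root of law $\pi$ has positive excess with probability at most $N^{-c}$, where $c$ does not depend on the number of walks.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Some $t_0\le\tau$ has $\Pb(\theta=t_0)\ge1/\tau$. Apply (G4) to the last $t_0$ steps.

(b) We have $\nu R\le\pi$, and both masses are $1$ up to an error $\prec\rho$. The same comparison applies to $k$ blocks.

(c) Consider the first time $i>2\tau$ at which the property fails. Either the last $\tau$ steps already violate it, or they form a simple path ending in one of at most $t$ vertices (or cells) known at time $i-\tau$. Apply (a) and (b) at time $i-\tau$ in the first case, and at time $i$ in the second. The last claim follows from (a) and (b).

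(d) Let $\phi$ be this probability, and take $m$ from (G3) with $q=A=1$. Run $m$ blocks from $\nu$, and attach an independent copy of the branching walk to the end of each. Up to an error $\prec\eta$, the copies have independent roots of law $\pi$ and meet disjoint sets of cells. If all of them then have positive excess, the total excess is at least $m$. Hence $\phi^m\prec\eta+1/N$.
\end{proof}

The next lemma extends rainbow paths backwards, even when they end with a rare event.

\begin{lemma}\label{Ext}
Let $q\le2$ and $V_k=V_k(\psi)$. Then $V_k\le2V_j$ for $j\le k$. If $j+2\le k\le K^2$, then:
\begin{enumerate}[(a)]
\item the integral of $\psi$ over the walks whose last $j+1$ blocks form a rainbow family, and whose other blocks belong to an event of probability $p$, is at most $2pV_j$;
\item $V_k\ge V_{j+2}-V_j/K$.
\end{enumerate}
In particular, if $V_{k_0}\ge N^{-C}$, there is $j\le k_0-2$ such that $V_k\ge V_j/3\ge V_{k_0}/6$ for all $k\in[k_0,K^2]$.
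\end{lemma}

\begin{proof}
The first claim and (a) follow from (G4) applied to block number $k-j$.

For (b), split the walks into their first $k-j-2$ blocks, one middle block, and their last $j+1$ blocks. Require at first only that each block of the first part be simple and that the other two parts form a rainbow family. The law at the start of the middle block is within $K^{-80}$ of $\pi^{\otimes q}$, and any given starting point contributes at most $V_{j+1}$. The integral is therefore at least $V_{j+2}-K^{-80}V_{j+1}$.

We remove the walks whose first two parts are not rainbow, which costs at most $K^{-80}V_j$ by (a). We also remove those whose first part meets a cell of the last part. By (G4) for the middle block, these two parts can be treated as independent, so this costs $\prec K^4\eta V_{j+1}$. This proves (b).

Finally $V_0\le2$, so $V_{k_0}\ge N^{-C}$ forces $V_{j+2}\ge V_j/2$ for some $j\le k_0-2$.
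\end{proof}

We shall obtain (G5) by selection among random graphs. Given an initial measure of mass at most $1$, consider paths with lengths between $\tau\log^3N$ and some short bound. Let $u$ be the total weight of those ending at $\star$, and $v$ that of the pairs with a common endpoint in $S\cup\{\star,\dagger\}$. In both cases we count only the families which become rainbow when the endpoints are deleted.

\begin{lemma}\label{Select}
Let a random switching graph of level $\ell$ satisfy (G1)--(G4) w.o.p., with $\tau$ deterministic. Let $v_0=\rho_\ell N^{-(4+(\ell-1)/L)b}$. Suppose there is $C$ such that, for each $q$, $\E[uv^q]\ge N^{-C}v_0^q$ for large $N$. Then some realization is good.
\end{lemma}

\begin{proof}
Take $q>(C+2)L/b$. As $u,v\prec1$, the event $uv^q\ge N^{-C}v_0^q/2$ has probability at least a fixed negative power of $N$. By a diagonal argument it contains, for large $N$, realizations satisfying (G1)--(G4). For these, $u\ge N^{-C'}$ and $v\ge v_0N^{-(C+1)/q}$. Fix the lengths of the paths, and apply Lemma \ref{Basic}(a) to the part preceding the last $k_0$ blocks and the last edge. This gives $u\prec V_{k_0}(\psi_1)$ and $v\prec V_{k_0}(\psi_2)$.
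\end{proof}

\section{A criterion for mixing}\label{SecMix}

Let $\om=(\om_j)$ be independent random variables, and let $Q_\om$ be a Markov kernel on at most $N$ states, plus possibly some absorbing ones. Some states are \emph{free}, and from the others $Q_\om$ is deterministic. We assume that $Q_\om(x,\cdot)$, and whether $x$ is free, depend only on the $\om_j$ with $j$ in a fixed set $\mathcal J(x)$. A step from $x$ \emph{uses} these indices. In a sequence of steps, a step is \emph{fresh} if it uses no index used before.

We assume that $Q=\E Q_\om$ satisfies (G4), with data $\tau,\theta,\pi$. Let $\widehat Q$ be the chain induced by $Q_\om$ on the free states, a walk which meets no further free state being sent to a cemetery. Let $G'$ be a switching graph which coincides with $\widehat Q$, except that some edges, including all those to the cemetery, lead to $\star$ or $\dagger$.

Set $h=\tau^2\log^2N$ and $n=h^2\log^2N$. A \emph{free step} is a step from a free state. A \emph{probe} from a free state $x$ consists of the following walks, in this order:
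\begin{itemize}
\item a walk $\alpha$ from $x$ to the $t$-th next free state $x'$, with $t$ uniform in $[0,n)$;
\item a walk $\gamma_0$ from $x'$, stopped just after its $h$-th free step at a state $y_0$, then a walk $\zeta_0$ of $n$ free steps from $y_0$;
\item an independent copy $\gamma_1$ of $\gamma_0$, then a block $\sigma$ from its endpoint to a state $y_1$, then a walk $\zeta_1$ of $n$ free steps from $y_1$.
\end{itemize}
The block $\sigma$ follows $Q$, and all the other walks follow $Q_\om$. We call $\gamma_i$ \emph{proper} if the $t+h$ free steps of $\alpha\gamma_i$ start from the successive vertices of a simple path of $G'$. The probe is proper if $\gamma_0$ and $\gamma_1$ are. A pair of independent probes from $x$, run one after the other, \emph{fails} if both are proper and, in the second one, $\sigma$ is absorbed or some step of $\sigma\zeta_1$ is not fresh.

\begin{prop}\label{Mix}
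Suppose that w.o.p.\ $G'$ satisfies (G2) and, for every free $x$, a pair of probes fails with probability at most $N^{-c}$ given $\om$. Then w.o.p.\ $G'$ satisfies (G4), with $\tau'=3n\log^2N$.
\end{prop}

For a state $y$, let $F(y)=F_\om(y)$ be the law of $\widehat Q$ after a uniform number of steps in $[0,n)$, started from the first free state on the orbit of $y$.

\begin{lemma}\label{Entropy}
If $\sigma$ also follows $Q_\om$, then the mean of $\|F(y_0)-F(y_1)\|$ given $\om$ is $o(1)$, uniformly in $\om$ and $x$.
\end{lemma}

\begin{proof}
Let $(X_t)$ follow $\widehat Q$ from $x$, let $\mathsf H$ denote Shannon entropy, and put $\bar F(y)=\sum_z\widehat Q(y,z)F(z)$. Then $\|\bar F-F\|\le2/n$, whence $|\mathsf H(\bar F)-\mathsf H(F)|\le C\log N/n$. By Pinsker's inequality,
\[\mathsf H(\bar F(y))-\sum_z\widehat Q(y,z)\mathsf H(F(z))\ge\frac12\sum_z\widehat Q(y,z)\|F(z)-\bar F(y)\|^2 .\]
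Summing along the chain gives $\sum_{t<2n}\E\|F(X_{t+1})-F(X_t)\|^2\le C\log N$. Both $y_0$ and $y_1$ are at most $2h$ free steps away from $x'=X_t$, and $t$ is uniform. The mean is therefore $O(h\sqrt{\log N/n})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Mix}]
Let $\eps=10^{-3}$, and let $D$ be the event that a probe is proper and $\|F_\om(y_0)-F_\om(y_1)\|>3\eps$.

\emph{Step 1: w.o.p., $\Pb(D\mid\om)<\eps$ for all free $x$.} Fix $x$. Let $B$ be the set of $\om$ for which $x$ is free, the failure bound holds, and $\Pb(D\mid\om)\ge\eps$. Run the parts $\alpha,\gamma_0,\gamma_1,\sigma$ of $q=\log^2N$ independent probes, and let $\mathcal J$ be the set of indices used by the blocks $\sigma$. Let $\mathcal E$ be the event that:
\begin{itemize}
\item all the probes are in $D$;
\item the steps of the blocks use pairwise disjoint sets of indices, and no other step uses $\mathcal J$;
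\item each of the walks $\zeta_0,\zeta_1$ would use $\mathcal J$ with probability at most $\eps/2$.
\end{itemize}
Let $\om\in B$. Conditionally on the first item, each ordered pair of probes fails with probability at most $N^{-c}/\eps^2$. By Markov's inequality, $\Pb(\mathcal E\mid\om)\ge\eps^q/2$.

Fix paths satisfying the second item, and obtain $\tilde\om$ from $\om$ by resampling the coordinates in $\mathcal J$. The walks $\alpha,\gamma_0,\gamma_1$ have the same probabilities for $\om$ and $\tilde\om$. The $Q_{\tilde\om}$-weight of the blocks is independent of $\om$, and its mean is their $Q$-weight. On $\mathcal E$, each $F(y_i)$ changes by at most $\eps$, so $\|F_{\tilde\om}(y_0)-F_{\tilde\om}(y_1)\|>\eps$ in every probe. Since $\tilde\om$ has the law of $\om$, summing over the paths bounds $\Pb(B\cap\mathcal E)$ by the probability that this inequality holds for $q$ probes following only $Q_\om$. By Lemma \ref{Entropy}, $\Pb(B)\eps^q/2\le o(1)^q$. Thus $\Pb(B)$ is smaller than any power of $N$.

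\emph{Step 2: the starting point is nearly forgotten.} Fix $\om$ as in Step 1 and satisfying the hypotheses. When $\sigma$ is simple, its endpoint has a law at most $\pi$, whatever precedes it. The probability that the probe is proper and $\sigma$ is not simple is at most $N^{-c/2}$. Averaging over $\sigma$, and writing $\pi F=\sum_y\pi(y)F(y)$, we get
\[\E\big[\|F(y_0)-\pi F\|;\ \gamma_0,\gamma_1\text{ proper}\big]\le6\eps .\]
Let $a=\Pb(\gamma_0\text{ proper}\mid\alpha)$ and $e=\E[\|F(y_0)-\pi F\|;\gamma_0\text{ proper}\mid\alpha]$. Then $e\le3a$, so $(\E e)^2\le3\E[ae]\le18\eps$. Define $\mathsf R(x,\cdot)$ as the restriction to the free states of $\E[F(y_0);\gamma_0\text{ proper}]$. Every row of $\mathsf R$ is within $\sqrt{18\eps}$ of the restriction of $\pi F$ multiplied by a number in $[0,1]$.

\emph{Step 3: iteration.} Put $\mu\wedge\mu'=\mu\otimes\mu'-\mu'\otimes\mu$. Step 2 gives $\|\mathsf R(x,\cdot)\wedge\mathsf R(x',\cdot)\|\le1$, and
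\[\mu\mathsf R\wedge\mu'\mathsf R=\frac12\sum_{x,x'}(\mu\wedge\mu')(x,x')\ \mathsf R(x,\cdot)\wedge\mathsf R(x',\cdot).\]
Let $k=\log^2N$ and $\mu=\nu'\mathsf R^k$, where $\nu'$ is the initial law of $G'$. Then $\|\mathsf R^k(x,\cdot)\wedge\mu\|\le2^{1-k}$. Summing over one coordinate,
\[\mathsf R^k(x,y)\le\big(\mu(y)+2^{1-k}\big)/\|\mu\|=:\pi'(y).\]
Let $\theta'\le\tau'$ be the total number of free steps prescribed in $k$ applications of $\mathsf R$. The kernel of simple blocks of $G'$ with length $\theta'$ is at most $\mathsf R^k$. Hence $\|\mu\|\ge1/2$ by (G2), and $\|\pi'\|\le1+1/N$.
\end{proof}

\section{From one level to the next}\label{SecRef}

Let $G$ be a good graph of level $\ell<L$, and write $\rho=\rho_\ell$, $\eta=\eta_\ell$. For each cell $j$ choose $\om_j$ independently: it equals $0$ or $K+1$ with probability $1/3$ each, and each of $1,\dots,K$ with probability $1/(3K)$. The vertices of the $i$-th interval of the cell are frozen to the label $1$ if $i<\om_j$, and to the label $0$ if $i>\om_j$. If $i=\om_j$ they stay free, with weights $p_{\ell+1}$. This defines a kernel $Q_\om$ and weights $w_\om$, and $\E Q_\om=Q$ by \eqref{Weights}.

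A \emph{run} is a deterministic path through frozen vertices. Following the runs from $\nu$ and from the edges of the free vertices gives a switching graph $G_\om$ of level $\ell+1$. A run which enters a cycle is stopped at its first repetition and sent to $\dagger$.

\begin{prop}\label{Refine}
For some $\om$, the graph $G_\om$ is good and all runs have length $\prec K$. If $\ell+1=L$, one can also require its measure $\pi'$ to satisfy
\begin{equation}\label{Mates}
\sum_{y,y'\text{ mates}}\pi'(y)\pi'(y')\prec\rho_L/K .
\end{equation}
\end{prop}

In this section $T$ denotes $K$ times a short number. Let $W$ be a set of edges, all accessible within $W$ from boundedly many roots. A \emph{fork} is a vertex with both its edges in $W$. Note that $w_\om(W)=0$ unless the forks are free. If the excess and the number of forks are bounded, then all but boundedly many edges start from a cell from which no other edge starts. Hence, for boundedly many vertices $x_1,\dots,x_d$ in distinct cells,
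\begin{equation}\label{Compare}
\E\big[w_\om(W);\ x_1,\dots,x_d\text{ free}\big]\le CK^{-d}w(W).
\end{equation}

\subsection{The excess}

A vertex of $W$ is \emph{marked} if its cell contains at least two of the roots and endpoints of edges, counted with multiplicity. We call $W$ an \emph{$m$-witness} if its excess is $m$ and every vertex without outgoing edge is marked. It then has at most $2m$ marked vertices and $2m$ forks.

Consider a branching walk with a short number of random steps and with excess at least $m$. List its roots, then its edges in order of first traversal, stop when the excess is $m$, and erase the unmarked dead ends. This extracts an $m$-witness whose edges were first traversed during a bounded number of time intervals. There is a short number of ways to place these intervals among the random steps and to distribute the edges among them. So a given witness is extracted with probability $\prec$ its weight.

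\begin{lemma}\label{Witness}
For all $q,A$ there is $m$ such that $\E\sum_Ww_\om(W)=O(N^{-A})$, the sum being over the $m$-witnesses with at most $q$ roots and $T$ edges.
\end{lemma}

\begin{proof}
Unfold $W$ into a forest: make one copy of a vertex for each root or edge arriving there, and give the outgoing edges to a copy closest to the roots. Cut the forest into chains at the roots, forks and marked vertices, and remove the chains with more than $\tau$ edges. What remains is a bounded number of short trees, which we call \emph{clusters}. Given the lengths of the removed chains, there is a short number of possible shapes, where the shape records which vertices share a cell.

The positions of the roots cost a factor $N^q$. Call \emph{inner} a cluster without a root. The chain leading to it is simple after its first step, since its interior is unmarked. By Lemma \ref{Basic}(a), summing over this chain and its length gives the origin of the cluster the measure $T\tau\pi$, independently of the rest. Each inner cluster thus costs $\prec K$, and by \eqref{Compare} each cell containing a fork gains $1/K$. The net contribution of an inner cluster is as follows.
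\begin{itemize}
\item If it has no marked vertex, it has a fork in a cell of its own, and contributes $\prec1$.
\item If it has a marked vertex and shares no cell with another cluster, it has positive excess. It contributes $\prec N^{-c}$ if it has a fork, by Lemma \ref{Basic}(d), and $\prec K^4\eta$ otherwise, by (G2).
\item Join the other clusters, including those with a root, when they share a cell. In each component choose a spanning forest grown from the clusters with a root, or from any one cluster if there is none. Every further cluster must meet a cell already chosen, which gains $\eta$ by (G1). So these inner clusters contribute $\prec K\eta^{1/2}$ each.
\end{itemize}
Thus the witnesses with $i$ marked inner clusters contribute $\prec N^{q-ci}$, with $c$ independent of $m$. This suffices when $i\ge i_0=i_0(q,A)$.

If $i<i_0$, there are at most $2i_0$ inner clusters, because an unmarked one has at least two successors. After erasing their unmarked dead ends, the marked clusters form a short forest with distinct edges, excess $m$ and at most $i_0+q$ roots. For a given shape and given roots, the total weight of such forests is at most the probability that a branching walk of this shape has excess at least $m$. By (G3), for $m$ large this compensates all the other factors, which are $\prec(NT)^{2i_0+q}$.
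\end{proof}

A run has $w_\om$-weight $1$, so w.o.p.\ no run of length at most $T$ has excess $m$ or more. The expected number of simple runs of length $K\log^2N$ with smaller excess is $O(N(1-c/K)^{K\log^2N})$. Hence w.o.p.\ all runs have length $\prec K$, and walks with a short number of free steps have length at most $T$. By extraction of witnesses we obtain the following.

\begin{coro}\label{Excess}
W.o.p., (G3) holds for the branching walks of $Q_\om$ with a short number of free steps, the excess being computed in $G$.
\end{coro}

A new edge of $G_\om$ ending in a visited cell contains a new edge of $G$ with the same property. So $G_\om$ satisfies (G3) w.o.p.

\subsection{Upper bounds}

Let $A$ be a vertex or a piece of $G$, and let $a$ be its bound in (G1). Let $Z$ be the probability, given $\om$, that a walk of $Q_\om$ from $\nu$ visits $A$ or ceases to be simple within $T$ steps. Run $q$ such walks, and stop each one when this happens or when it hits an earlier stopped walk. Their edges are distinct, and by Corollary \ref{Excess} we may assume that their excess is bounded. Then \eqref{Compare} and Lemma \ref{Basic}(c) give $\E Z^q\prec(Ka+K^2\rho)^q$.

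Hence w.o.p.\ $G_\om$ satisfies (G1) and the first half of (G2), and each cell of $G$ is visited with probability $\prec K^2\eta$.

Call \emph{trajectory} a simple path of $G$ of length at most $T$, with a short number of free vertices, which ends at a free vertex. We weight unions of trajectories by $w_\om$ and by the $\nu$-mass of their roots. Let:
\begin{itemize}
\item $Z_1$ be the weight of the trajectories ending in a cell they have already visited;
\item $Z_2$ be that of the pairs which coincide up to a vertex $x$, are disjoint afterwards, and end in one cell, different from that of $x$;
\item $Z_3$ be that of the pairs of disjoint trajectories ending in one cell.
\end{itemize}

\begin{lemma}\label{Three}
W.o.p., $Z_1\prec K^3\eta$, $Z_2\prec1/K$ and $Z_3\prec K\eta$.
\end{lemma}

\begin{proof}
We discard large excesses by Corollary \ref{Excess}, and use \eqref{Compare} with $d=1,2,1$. Lemma \ref{Basic}, with the argument given for its item (c), yields
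\[\E Z_1\prec K^{-1}TK^3\eta,\qquad\E Z_2\prec K^{-2}(T+T^3\eta),\qquad\E Z_3\prec K^{-1}T^2\eta .\]
For $Z_2$, the term $T$ accounts for two branches of length at most $\tau$. Otherwise the longer branch must end in a given cell.

W.o.p., the configurations meeting any given cell contribute at most $\Delta_i$ to $Z_i$, with $\Delta_1,\Delta_2\prec K^2\eta$ and $\Delta_3\prec(K^2\eta)^2$. If moreover $Z_i\ge CqT\Delta_i$, the $q$-tuples of configurations meeting disjoint sets of cells have weight at least $(Z_i/2)^q$. By independence, their expected weight is at most $(\E Z_i)^q$. Thus $Z_i\prec\E Z_i+T\Delta_i$ w.o.p.
\end{proof}

The bound on $Z_1$ is the second half of (G2).

\subsection{Mixing}\label{SubSep}

We check the hypothesis of Proposition \ref{Mix}, with $\mathcal J(x)$ reduced to the index of the cell of $x$. Run $q$ pairs of probes from $x$, one after the other, and average over $\om$. Given the past, a fresh step has law $Q$.

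Call \emph{accident} an absorption or a non-fresh step which immediately follows $2\tau$ fresh steps along the same path. As in Lemma \ref{Basic}(c), given the past, the next $2\tau$ steps are fresh and followed by an accident with probability $\prec K^3\eta$. So $q$ accidents occur with probability $\prec(K^4\eta)^q$.

We claim that w.o.p.\ each proper $\gamma_1$ contains $2\tau$ consecutive fresh steps. The parts following $Q_\om$ form a branching walk with boundedly many roots. Summing over the positions of these roots, we may assume that its excess is less than a constant $m$. It then has boundedly many forks. At any free vertex which is not yet a fork, $\gamma_1$ takes an edge new to this branching walk with probability at least $1/3$. So w.o.p.\ a proper $\gamma_1$ takes at least $h/4$ new edges. At most $m$ of these end in a cell already met by the branching walk, and at most $2q(\tau+1)$ others end in a cell met by a block $\sigma$. Each of the remaining ones is followed by a step which is both fresh and new. As $h\gg\tau^2$, the claim follows.

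Every failing pair therefore contains an accident. So w.o.p.\ the failure probability given $\om$ is $\prec K^4\eta$, and $G_\om$ satisfies (G4).

\subsection{Proof of Proposition \ref{Refine}}

We first show that \eqref{Mates} holds w.o.p.\ when $\ell+1=L$. In this case $\eta\le2\rho$. Replacing $\pi'$ by the law of the end of a simple block from the initial law costs $\prec\rho_L^2$. We must then bound the weight of the pairs of trajectories ending at mates. The disjoint pairs give $Z_3$. For the others, let $x$ be the last vertex of the second trajectory lying on the first; it is free. The part of the second trajectory before $x$ has total weight $\prec\rho_L$. The rest is counted, up to a short factor, by $Z_1$ if $x$ is in the final cell and by $Z_2$ if it is not. The sum is $\prec\rho_L^2+Z_3+\rho_L(Z_1+Z_2)\prec\rho_L/K$.

It remains to apply Lemma \ref{Select}. Let $k=K\tau'\log^4N$. Consider $2q+1$ walks of $Q$ from $\pi$, each made of a prescribed number of blocks in $[k,2k]$ followed by one edge. We ask that the first end at $\star$, that the others have common endpoints in pairs, and that the family be rainbow apart from these endpoints.

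By Lemma \ref{Ext}, the first walk alone has weight at least $cV_{k_0}(\psi_1)$, and each pair alone at least $cV_{k_0}(\psi_2)$. Requiring a pair to avoid the cells of the previous walks costs only $\prec K^2\eta\rho$, since one of its walks would have to meet these cells and the other to end at the same point. Summing over the numbers of blocks counts each family of paths at most once. So these families have total weight at least $c_qN^{-C}(K^2V_{k_0}(\psi_2))^q$.

The edges of such a family start from distinct cells, so $\E w_\om=w$. Under the law of $\om$ biased by $w_\om/w$, their origins are free independently, with probabilities $\asymp1/K$. Hence with probability $1-o(1)$ each path has a short number of free vertices, at least $\tau'\log^3N$. Completing the last runs gives a family counted by $uv^q$ in $G_\om$, the initial measure being the image of $\pi/\|\pi\|$. Two runs can be truncated in only boundedly many ways so as to be simple and disjoint before a common endpoint. Thus $\E[uv^q]\ge c_q'N^{-C}(K^2V_{k_0}(\psi_2))^q$, which is the required bound. \qed

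\section{The last level}\label{SecLast}

\begin{prop}\label{Last}
Let $G$ be a good graph of level $L$ satisfying \eqref{Mates}. One can choose one label for each cell so that the resulting deterministic walk, started from $\nu$, reaches $\star$ within $K^2$ steps with probability $1-o(1)$.
\end{prop}

\begin{proof}
Write $\rho=\rho_L$, so that $\eta_L\le2\rho$, and put $\eps=K^{-1/100}\le N^{-10b}$. Exchanging a block and a step gives $\|\nu RQ-\nu QR\|\prec\rho$, hence $\|\pi Q-\pi\|\prec\rho$. So (G5) gives $\rho N^{-5b}\prec\sum_y\pi(y)^2$, while $\max\pi\prec\rho$. Moreover $y\mapsto V_2(\mathbf 1_y)$ is within $K^{-80}$ of $\pi$. Therefore the set
\[H=\big\{y\mid\pi(y)\ge\eps\rho,\ V_2(\mathbf 1_y)\ge\pi(y)/2\big\}\]
has $\pi(H)\ge\eps$. Let $\pi^\sharp(y)\prec\rho$ be the $\pi$-mass of the mates of $y$.

Let $k=K^{1/2}$. We construct $K^{-2}/\rho$ rainbow paths $\Gamma_1,\Gamma_2,\dots$, of $k$ blocks each, such that:
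\begin{enumerate}[(i)]
\item their union has at most one vertex in each cell;
\item each contains at least $\eps k/2$ vertices of $H$ lying on no earlier path;
\item the sum of $\pi^\sharp$ along each is at most $\rho/\eps$;
\item the end of $\Gamma_1$ has an edge to $\star$, and $\Gamma_{i+1}$ ends on $\Gamma_1\cup\dots\cup\Gamma_{\lceil i/2\rceil}$.
\end{enumerate}
For $\Gamma_1$ take $\psi=\psi_1$, and $j$ as at the end of Lemma \ref{Ext}. For $\Gamma_{i+1}$ take $j=0$, and let $\psi$ be the indicator of $H\cap(\Gamma_1\cup\dots\cup\Gamma_{\lceil i/2\rceil})$; then $V_2\ge V_0/2$ and $V_0\ge i\eps^2k\rho/4$. In both cases $V_k\ge V_j/3>0$.

With probability $1-o(1)$, the first $k-j-1$ blocks have three properties. They avoid the cells of the earlier paths, whose total mass is $\prec K^{-3/2}$. At least $\eps k/2$ of them end in $H$, by Lemma \ref{Basic}(b). The sum of $\pi^\sharp$ along them is at most $\rho/(2\eps)$, since its mean over simple paths is $\prec\rho+k\rho/K$ by \eqref{Mates}. By Lemma \ref{Ext}(a), imposing these properties costs $o(V_j)$. The last $j+1$ blocks add $\prec\rho$ to the sum in (iii). For $\Gamma_{i+1}$, forbidding the last block to meet a mate of an earlier path costs $\prec i\rho/\eps$, which is negligible compared with $V_0$. So a suitable path exists.

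Let $\Gamma$ be the set of vertices of these paths. Then $\pi(\Gamma)\ge K^{-1.53}$, and the mates of $\Gamma$ have mass at most $K^{-1.99}$. By (iv), each vertex of $\Gamma$ is joined to $\star$ inside $\Gamma$ by a path of length $\prec k$. Give its cell the label of the first edge of a shortest such path. Give the other cells independent fair labels.

Averaged over the labels, the deterministic walk follows $Q$ until it repeats a cell or meets a cell of $\Gamma$. Consider a walk of $Q$ from $\nu$ made of $K^{1.7}$ blocks. By Lemma \ref{Basic}, with probability $1-o(1)$ it is rainbow, it avoids the cells of $\Gamma$ during its first $\tau$ steps and the mates of $\Gamma$ afterwards, and it meets $\Gamma$. In that case the deterministic walk reaches $\star$ within $K^2$ steps. Some choice of labels does at least as well as the average.
\end{proof}

\section{The graph associated to an expanding map}\label{SecFirst}

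\subsection{Definitions}

Choose constants $1<\lambda<\min f'$ and $\Lambda>\max f'$, and a closed interval $U$ on which $f'>2$. Let $I$ be the interval of length $1/K_0$ centred at a strictly preperiodic point $x_0$ whose orbit misses $\Orb$. Set
\[M=N^{b/(2s)},\qquad\delta=M^{-1/2},\qquad\delta_0=M^{-3/4},\qquad j_0=\frac{\log K_0}{4\log\Lambda}.\]
Let $(\phi_j)$ be a smooth partition of unity, with $\phi_j$ supported in $[\frac{j-1}M,\frac{j+1}M]$ and $i$-th derivatives $O(M^i)$. For $\om_j$ independent and uniform in $[-1,1]$, put
\[g_\om=f+N^{-b}\sum_j\om_j\phi_j .\]
Then $\|g_\om-f\|_{C^s}=o(1)$. Two visits to $I$ of an $O(N^{-b})$-pseudo-orbit of $f$ are more than $j_0$ steps apart.

Cut $I$ into intervals of length $\asymp N^{-\beta}$. Inside each, take a smooth bump $0\le\chi_i\le1$, equal to $1$ on the middle half, with $C^s$ norm $O(N^{1/4})$. Let $I_0$ be the union of these middle halves. A grid point $x$ of the $i$-th interval is \emph{free} if
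\[t\longmapsto P_N\big(g_\om(x)+t\chi_i(x)/N\big)\]
is not constant on $[0,1]$. This map then jumps once, by $1/N$, at a \emph{threshold} $t(x)>0$. All grid points of $I_0$ are free. The free points of one interval form a cell, ordered by increasing thresholds, with ties broken in a fixed way.

The kernel $Q_\om$ sends $x$ to $P_Ng_\om(x)$ and, if $x$ is free, adds $1/N$ (label $1$) with the probability $p_1(x)$ of \eqref{Weights}. This fits Section \ref{SecMix}, with $\mathcal J(x)$ the set of $j$ for which the support of $\phi_j$ is within $CN^{-\beta}$ of $x$. Steps using a common index start within $3/M$ of each other.

A \emph{run} is the deterministic path which follows a free step, or a starting point, up to the next free point. If $P_N(\Orb)$ is a cycle of $P_Ng_\om$, a run which reaches it is stopped there and leads to $\star$. A run between free points is \emph{brief} if it has at most $\sqrt{K_0}$ steps. We \emph{kill} a run, that is, send it to $\dagger$, in the following cases, where $m_0$ is a constant chosen below:
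\begin{enumerate}[(K1)]
\item it has more than $K_0\log^4N$ steps;
\item it has $t\ge\log^5N$ consecutive points among which one cannot find $t/\log^5N$ points of $U$ pairwise more than $\delta$ apart;
\item for some choice of labels, it is the first of $m_0$ consecutive brief runs.
\end{enumerate}
Taking for $\nu$ the image of $\Leb_N$, we get a switching graph $G_\om$ of level $1$.

\begin{prop}\label{First}
For some $\om$, the graph $G_\om$ is good.
\end{prop}

\subsection{The effect of a fresh step}

An \emph{exploration} is a sequence of a short number of walks, of total length $\prec K_0$. They follow $Q_\om$, except for a short number of \emph{resampled} steps, which use independent copies of $\om$. Probabilities are averaged over $\om$, and are conditional on the past and on the variables used so far. The estimates below hold however the labels are chosen. A point is \emph{clean} if it is at distance more than $\delta$ from all points explored before it; the step which immediately follows is then fresh. Let $n_1=2b\log N/\log\lambda$.

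\begin{lemma}\label{Coarse}
Let a walk $(X_i)$ start with a fresh step. For $n_1\le i\le i'\le2n_1$ and intervals $J,J'$ of length at least $N^{-1/3}$,
\begin{enumerate}[(a)]
\item $\Pb(X_i\in J)\asymp|J|$;
\item $\Pb(X_i\in J,\ X_{i'}\in J')\le C(|J|+\lambda^{i-i'})|J'|$;
\item $\Pb(|X_i-X_k|\le\delta)\le C\delta$ for $0\le k<i$.
\end{enumerate}
If instead $X_0$ is uniform on $E_N$, this holds for $0\le i\le i'\le2n_1$.
\end{lemma}

\begin{proof}
Choose $j$ with $\phi_j(X_0)\ge1/2$, and fix all variables except the $\om_j$ of the first step, which is uniform. Let $Y_i$ be the lifted orbit computed without roundings or labels, as a function of $\om_j\in[-2,2]$. As $b$ is small, $|X_i-Y_i|\le N^{-1/2}$. The derivatives $D_i=\partial Y_i/\partial\om_j$ satisfy $D_1\asymp N^{-b}$ and $0\le D_{i+1}-g'(Y_i)D_i\le N^{-b}$, where $g$ is the map used at that step. Hence
\[D_{i+1}\ge\lambda D_i,\qquad D_i\asymp N^{-b}\prod_{0<k<i}g'(Y_k),\qquad D_{n_1}\ge cN^b .\]
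On a parameter interval over which $Y_i$ makes one turn, $Y_k$ varies by at most $\lambda^{k-i}$. Since $f'$ is Hölder and $|g'-f'|=O(N^{-b/2})$, the function $D_i$ has bounded distortion there. This gives (a), and also (c) because $D_i-D_k\asymp D_i$. For (b), enlarge $J$ to length at least $\lambda^{i-i'}$. Then $Y_{i'}$ makes at least one turn during each passage of $Y_i$ through $J$, and bounded distortion applies again. For a uniform start, use the starting point as the parameter.
\end{proof}

The kernel $Q=\E Q_\om$ satisfies $Q(x,y)\le CN^{b-1}$. It vanishes if $|f(x)-y|>2N^{-b}$, and is at least $cN^{b-1}$ if $|f(x)-y|\le N^{-b}/4$. With (a) this gives $Q^{n_1+1}(x,y)\asymp1/N$. By Doeblin's theorem, $Q$ satisfies (G4) with $\theta=\tau=\log^3N$.

A stretch of a walk is \emph{regular} if:
\begin{itemize}
\item its points are clean, and its visits to $I$ are more than $\sqrt{K_0}$ steps apart;
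\item any $\log^3N$ consecutive points include a point of $U$;
\item any $K_0\log^3N$ consecutive points include a point of $I_0$, and no more than $\log^5N$ visits to $I$ occur within that many steps.
\end{itemize}

\begin{lemma}\label{Regular}
With probability at least $1-N^{-c}$, a walk which starts with a fresh step is regular from time $n_1$ on, and a walk with uniform start is regular.
\end{lemma}

\begin{proof}
As long as the points are clean the steps are fresh, and Lemma \ref{Coarse} applies from each of them. By (a) and (c), a first unclean point occurs with probability $\prec K_0^2\delta$. By (a) and (b), two visits to $I$ separated by a time in $(j_0,\sqrt{K_0}]$ occur with probability $\prec K_0^{-1/2}+\lambda^{-j_0}$. The other conditions follow from (a) and binomial tail bounds, applied in each residue class of times modulo $n_1$.
\end{proof}

We divide each walk into \emph{rounds}. A round waits for a fresh step, makes $n_1$ steps, and then lasts as long as the walk is regular from that time. If regularity ceases, the round \emph{breaks} and the next one starts. Given the past, a round breaks with probability at most $N^{-c}$. So w.o.p.\ an exploration has a short number of rounds.

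\begin{lemma}\label{Fine}
Consider a walk which starts with a fresh step or from a uniform point, and let $n_2=4\log N/\log\lambda$. The probability that it ever makes $n_2$ consecutive non-fresh steps is at most $N^{3b-1}$. For $1/N\le a\le1/8$, the probability that after its fresh step (at any time, for a uniform start) it comes within $a$ of a given point, or of a point explored earlier, is at most $N^{3b}a$.
\end{lemma}

\begin{proof}
Condition on the past up to a fresh step, taken as time $0$, and vary only $\om_j$ as above. Fix $t\le n_2+1$, and consider the parameters for which the steps from $X_1,\dots,X_{t-1}$ are not fresh. These points are within $\delta_0$ of points explored by time $0$. Record such an explored point once every $n_0=\log M/(2\log\Lambda)$ steps. Record also the boundedly many times at which $1/N$ is added. As $b'$ is small, there are at most $N^{b/2}$ records.

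Take parameters $\om_j<\om_j'$ with the same record, and let $\Delta_i$ be the difference of the lifted walks. If $\om_j'-\om_j\ge CN^{b-1}$, then $\Delta_1\ge cN^{-b}(\om_j'-\om_j)$ and
\[\sqrt\lambda\,\Delta_i\le\lambda\Delta_i-1/N\le\Delta_{i+1}\le\Lambda\Delta_i+3N^{-b}.\]
At recorded times $\Delta_i$ is within $2\delta_0$ of an integer. Since $\Lambda^{n_0}\delta_0=o(1)$, induction gives $\Delta_i<1/2$ for all $i\le t$. This is impossible if $t\ge n_2$. Next, suppose that for both parameters $X_t$ is within $a$ of a given point, or of $X_k$ for a given $0<k<t$. Then $\Delta_t$, or $\Delta_t-\Delta_k$, is at most $2a$, so $\Delta_1\le Ca$.

For each record, the relevant parameters thus lie in an interval of length $CN^{b-1}$, respectively $CN^ba$. Sum over the records, times and target points. Before the first fresh step of a walk with uniform start, argue in the same way with the starting point as the parameter.
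\end{proof}

The last lemma produces fresh steps.

\begin{lemma}\label{Gap}
In an exploration, w.o.p.\ any $K_0^{1/5}$ consecutive new points of a run not killed by (K2) include the origin of a fresh step.
\end{lemma}

\begin{proof}
Suppose that a stretch $(x_t)$ of new points has no fresh step. A non-fresh step starts within $3/M$ of an earlier one. Hence each $x_t$ is within $\delta_0$ of the origin $z_t$ of an earlier fresh step.

Call a fresh step \emph{ordinary} if it is not resampled, starts outside $I$, and is followed in its walk by a fresh step whose origin is more than $\delta$ away from the origins of all other fresh steps. Each round has $O(n_1)$ fresh steps outside its regular part, and each of their origins is within $\delta$ of at most two clean points. So the number of fresh steps which are not ordinary is short.

If the step from $z_t$ is ordinary, then $z_{t+1}$ must be its endpoint. In this case the distance $|x_t-z_t|$, a positive multiple of $1/N$, does not decrease, and it at least doubles if $x_t\in U$. By (K2), this cannot go on for $\log^7N$ steps. Hence, except at the end of the stretch, $z_t$ precedes a step which is not ordinary by at most $\log^7N$ steps. This leaves a short number of possibilities for $z_t$. So the stretch contains only a short number of points pairwise more than $\delta$ apart, contrary to (K2).
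\end{proof}

\subsection{Proof of Proposition \ref{First}}

We check the hypotheses of Lemma \ref{Select}.

\subsubsection*{Properties (G1) and (G2)}
Consider a walk with uniform start. Except with probability $O(\rho_1)$, it repeats no point, avoids $P_N(\Orb)$, never waits $n_2$ steps for a fresh step, and has at most $m_1$ rounds, for a suitable constant $m_1$. It then consists of at most $m_1$ regular stretches and $m_1$ gaps of length $O(\log N)$, each gap having boundedly many visits to $I$. So none of its runs is killed by (K1) or (K2), and, if $m_0$ is large, it does not make $m_0$ consecutive brief runs. On the other hand, a walk which enters a run killed by (K3) does make $m_0$ such runs with probability at least $3^{-m_0}$.

By Lemma \ref{Fine}, the walk visits a given point with probability at most $\rho_1$, and repeats a cell with probability $O(\eta_0)$. All these bounds hold conditionally on a bounded number of earlier walks. They therefore bound all moments of the corresponding probabilities given $\om$. A piece of level $j$ has $O(N^{1-\beta}K^{1-j})$ points, so (G1) and (G2) hold w.o.p.

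\subsubsection*{Property (G3)}
As in Section \ref{SecRef}, it suffices to bound the expected total weight of the short $m$-witnesses of $G_\om$ with $q$ roots. Fix the roots ($N^q$ choices) and the underlying abstract graph (a short number of choices). Call an edge \emph{relevant} if it begins a path of at most $m_0+2$ edges to a marked vertex. There are boundedly many such edges, and the run of each is joined by other runs of the witness at boundedly many points. So there is $t=2^iK_0^{1/4}$, with $i$ bounded, such that no relevant run ends or is joined between its steps $t$ and $2t$. Fix also $t$.

We explore as follows. To \emph{open} a vertex, follow each of its edges in the abstract graph for at most $t$ steps; if there is only one, its label is drawn according to the weights. A walk which lands on an explored point is abandoned, one which reaches a new free point opens it, and the others are suspended. First open the roots. Then, while there is a suspended walk, perform a \emph{stage}: resume this walk until it is abandoned or reaches a new free point, which is then opened. Each witness is produced with probability at least its weight.

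A \emph{collision} is a landing on an explored point, or on a free point of a cell already met. Producing an $m$-witness takes at least $m-q$ collisions. By (K3), a stage, or the opening of a root, involves at most $2^{m_0+2}$ edges. So at least $m'=2^{-m_0-2}(m-q)-q$ stages contain a collision. In such a stage the resumed edge is relevant, so its next $t$ points are new. By Lemma \ref{Gap}, we may assume that it makes a fresh step within $t/2$ steps.

We claim that, given this fresh step, a later collision in the stage has probability $O(N^{-c})$. By Lemmas \ref{Regular} and \ref{Fine}, we may assume that the walk meets no explored point, is regular from the end of these $t$ steps until its endpoint, and would stay regular for $t$ more steps along either edge if that edge were followed first. Then neither edge reaches a free point, and the first one has no collision. If the second edge is also followed, it starts at distance $1/N$ from the first. This distance never decreases and at least doubles at each visit to $U$, so after a short time it lies in $(\delta_0,C\delta_0]$. Since the first branch is clean, the second has had no collision so far, and its next step is fresh. Lemma \ref{Fine} now proves the claim.

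There is a short number of stages, so the expected weight is $\prec N^{q-cm'}$, with $c$ independent of $m$. Thus (G3) holds w.o.p.

\subsubsection*{Property (G4)}
Run $q$ pairs of probes from a given point, treating $\alpha$, $\gamma_0\zeta_0$ and $\gamma_1\sigma\zeta_1$ as three walks, and stop each pair as soon as one of its rounds breaks. All $q$ pairs contain a break with probability $O(N^{-cq})$. We show that if all pairs fail, then w.o.p.\ each contains a break. It suffices to prove, successively for each completed $\gamma_i$, that it makes a fresh step at least $2n_1$ steps before its end. Indeed, its continuation is then regular until a break, and a regular $\sigma\zeta_1$ has only fresh steps.

Complete runs within regular stretches are not killed. So, apart from the blocks $\sigma$ and boundedly many incomplete runs, what has been explored is part of a short branching walk of $G_\om$. By (G3) and the argument of Section \ref{SubSep}, w.o.p.\ $\gamma_i$ contains $ch$ consecutive edges which end at vertices new to this branching walk. By (K3), unboundedly many of them are not brief. Runs which meet have the same endpoint. Hence these runs are disjoint from the earlier complete runs, and each incomplete run meets at most one of them. The blocks have a short number of points. So one of these runs contains $K_0^{1/4}$ consecutive new points, and Lemma \ref{Gap} applies.

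Thus the failure probability given $\om$ is w.o.p.\ $\prec N^{-c}$, and Proposition \ref{Mix} gives (G4), with some short $\tau'$.

\subsubsection*{The lower bound on $\E[uv^q]$}
Let $t=K_0\tau'\log^7N$. Call a point $z$ \emph{suitable} if it is more than $\delta_0$ away from the origins of all steps made so far, and more than $K_0^{-1/2}$ away from $f(z),\dots,f^{j_0}(z)$ and from the orbit of $x_0$. We claim that for suitable $z$, with probability at least $c/N$, a new walk with uniform start is regular up to time $t-n_1$, avoids $I$ from then until time $t$, and has $X_{t+1}=P_Nf(z)$.

Let $J$ and $J'$ be the intervals centred at $z$ with radii $\delta_0$ and $N^{-b}/(5\Lambda)$. With probability $1-o(1)$, the walk is regular and avoids $J$ up to time $t-n_1$. It then has $X_t\in J'$ with probability at least $c|J'|$. In this case $X_{t-k}\in J\cup I$ is impossible for $1\le k\le j_0$, and $X_t\notin I$. Excluding $X_{t-k}\in J\cup I$ for $j_0<k\le n_1$ costs $o(|J'|)$, by Lemma \ref{Coarse}(b) applied from time $t-2n_1$. The step from $X_t$ is then fresh, and lands on $P_Nf(z)$ with probability at least $cN^{b-1}$. This proves the claim.

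Now make one step from each of the $p$ points of $P_N(\Orb)$. With probability at least $N^{-p}$ they form a cycle. A preimage $z\notin\Orb$ of a point of $\Orb$ is suitable, so with probability at least $c/N$ a new walk gives a path counted by $u$.

Next, run a walk $(X_i)$ of length $2t$ with uniform start. With probability $1-o(1)$ it is regular and avoids $I$ between the times $t$ and $t+2\sqrt{K_0}$. Let $z$ be a preimage of $X_{t+1}$ under $f$, other than the one near $X_t$. A step starting within $\delta_0$ of $z$ would end within $\delta$ of $X_{t+1}$, which regularity forbids. The other conditions of suitability exclude $O(\Lambda^{j_0})$ intervals of total length $o(1)$, and so hold with probability $1-o(1)$ by Lemma \ref{Coarse}(a). By the claim, with probability at least $c/N$ a second walk merges with the first at $X_{t+1}$. Followed up to the next free point, the two walks form a pair counted by $v$.

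In both constructions no run is killed, since each is regular apart from at most one gap of length $O(\log N)$, and none is brief. Repeating the second construction $q$ times gives $\E[uv^q]\ge N^{-p}(c/N)^{q+1}$. As $v_0=N^{-1-b}$, Lemma \ref{Select} applies. \qed

\section{Collapse for \texorpdfstring{$C^r$}{Cr}-generic expanding maps}\label{SecProof}

\begin{proof}[Proof of Theorem \ref{Pert}]
Apply Proposition \ref{First}, then Proposition \ref{Refine} $L-1$ times, then Proposition \ref{Last}. This gives a label to every free point of the first level. In each cell, the points labelled $1$ form an initial segment. Let $t_i$ be the threshold of the last of them, or $0$ if there is none, and put
\[g=g_\om+\frac1N\sum_it_i\chi_i .\]
At a point labelled $0$ whose threshold equals $t_i$, lower $g$ by an arbitrarily small smooth bump whose support contains no other grid point. Then $\|g-f\|_{C^s}=o(1)$, and $g_N$ follows the labels.

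At the last level, each chosen edge which does not lead to $\dagger$ is a segment of orbit of $g_N$ of length $\prec K_0K^{L-1}$. The same holds for the segments which carry $\Leb_N$ to the initial law. Since $\star$ is reached and $I$ misses $P_N(\Orb)$, this set is a cycle of $g_N$. By Proposition \ref{Last} and \eqref{Sizes}, all but $o(N)$ points reach it in time
\[\prec K_0K^{L+1}\le N^{1/2}K^{-44}=N^{\frac12-\frac{11}{100s}} .\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $\mathcal U_j$ be the set of $f\in\mathcal D^r(\Sp)$ such that, for every periodic orbit $\Orb$ of period at most $j$, there is $N\ge j$ in $\mathcal N$ with the following properties:
\begin{itemize}
\item no point of $f(E_N)$ is a discontinuity of $P_N$;
\item $f_N$ has a cycle with the period of $\Orb$, at Hausdorff distance less than $1/j$ from $\Orb$, which more than $(1-1/j)N$ points reach within $k_N$ steps.
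\end{itemize}
There are finitely many such orbits, and they vary continuously with $f$. The first property makes $f_N$ locally constant in $f$. So the condition is open for each orbit, and $\mathcal U_j$ is open.

For density it is therefore enough to treat one orbit at a time. Maps with Hölder derivative and $\max f'>2$ are dense, because $\int f'\ge2$. Apply Theorem \ref{Pert} to such a map, with $N\in\mathcal N$ large, and with $s=\lceil r\rceil$ if $r<\infty$ and $s$ arbitrarily large if $r=\infty$. The continuation of $\Orb$ for $g$ is close to $P_N(\Orb)$. Adding a tiny positive constant to $g$ gives the first property without changing $g_N$.

Hence $\bigcap_j\mathcal U_j$ is residual, and its elements satisfy the conclusion of the theorem.
\end{proof}

\end{document}
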